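# Centralizers of powers in spherical Artin–Tits groups, without linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cumplido, González-Meneses and Perego proved that, in an Artin–Tits group of spherical type, the centralizers of the powers of an element form a periodic sequence with computable period. They deduced that canonical reduction systems are computable. Their proof rests on the faithfulness of the generalized Krammer representation. We give a short proof from the lattice property of the group and two textbook facts about root subgroups. It also shows that the period divides the order of the image of the element in the Coxeter group.

## 1. Results and previous work

Let $G$ be an Artin–Tits group of spherical type, with standard generators $S$ and finite Coxeter group $W$. An element is *pure* if its image in $W$ is trivial. We write $Z(x)$ for the centralizer of $x$, and $x^g=g^{-1}xg$.

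**Theorem A.** *Let $\gamma\in G$, and let $e$ be the order of its image in $W$. The sequence $Z(\gamma),Z(\gamma^2),\dots$ is periodic. Its least period $p$ divides $e$ and can be computed from $\gamma$. Moreover, $Z(\gamma^r)=Z(\gamma^{\gcd(r,p)})$ for all $r\ge1$.*

**Theorem B.** *The canonical reduction system $CRS(\gamma)$ is the set of proper irreducible parabolic subgroups with finite orbit under $Z(\gamma^e)$. It can be computed from $\gamma$.*

The definition of $CRS(\gamma)$ is recalled in §5.

**Previous proofs.** Periodicity and the computability of $p$ and $CRS(\gamma)$ are the main results of Cumplido, González-Meneses and Perego [CGP, §4.3]. They credit Marin with a first proof of periodicity. Their argument starts from the linearity theorem of Cohen–Wales [CW] and Digne [Di], which extends that of Bigelow and Krammer for braids. It then uses Jordan forms, Frobenius's formula for the dimension of a matrix centralizer, and the detection of roots of unity among ratios of eigenvalues.

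There is a second route through the literature. Marin [M1, M2] proved that the pure subgroup is residually torsion-free nilpotent. It therefore has unique roots, and this gives periodicity as in §4 below. Marin's proofs also rest on the linearity theorem. So the hard part of both routes is the construction and faithfulness of the Krammer representation.

**What is new.** We remove that part. In §3 we prove directly that pure elements have unique roots, using an action of $G$ that moves the brackets in an infinite product. The braid relations hold by associativity, and faithfulness follows from a short lattice argument. The period is then the order of one automorphism, so no eigenvalues are needed.

The bound $p\mid e$ confirms the conjecture in [CGP, §4.3] that $p$ is bounded in terms of $G$. The deduction of Theorem B is also shorter: one lemma replaces the analysis of standardizers and sliding circuits. No result of [CGP] is used. We do not address its running-time estimates for braid groups.

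**Credit for ideas.** The action is a bi-infinite version of the regrouping of Stokes factors studied by Boalch [Bo], who identified it with an action of De Concini, Kac and Procesi. A related action on bosonic extensions of quantum groups was proved faithful by Kashiwara, Kim, Oh and Park [KKOP]; we do not use their result. Comparing lowest-order terms is a classical device of Magnus, used for Artin groups by Marin. The induction in Lemma 2 is that of Newman's diamond lemma. Lemma 4 is Makanin's method [Mak, FG], reproved here for completeness.

## 2. Standard facts

### The prefix order

Let $G^+$ be the monoid of *positive* elements, generated by $S$. The *length* of an element is its exponent sum. Write $g\preccurlyeq h$ if $g^{-1}h\in G^+$. We use the following facts from [BS, De].

* The relation $\preccurlyeq$ is a left-invariant lattice order on $G$. For distinct $s,t\in S$, the join $s\vee t$ is $sts\cdots=tst\cdots$, with $m_{st}$ letters.
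* The join $\Delta$ of $S$ normalizes $G^+$, and $\Delta^2$ is central. For each $g$, the element $g\Delta^k$ is positive for all large $k$.
* Equality and positivity of elements are decidable.

### Root subgroups

Consider a complex semisimple algebraic group with root system $\Phi$, positive roots $\Phi^+$, root vectors $E_\alpha$ and Weyl group $W'$. The sets $\Phi_w=w\Phi^+$, for $w\in W'$, are the *positive systems*. Call $\Gamma\subset\Phi$ *convex* if it is an intersection of one or more positive systems. Let $U(\Gamma)$ be the group generated by the root subgroups $\exp(\mathbb C E_\alpha)$ with $\alpha\in\Gamma$.

**(U1)** If $\Gamma$ is convex, then for any order of the factors, $(\xi_\alpha)\mapsto\prod_{\alpha\in\Gamma}\exp(\xi_\alpha E_\alpha)$ is an isomorphism of varieties $\mathbb C^\Gamma\to U(\Gamma)$ [H, §28.1].

**(U2)** If $J$ is a set of simple roots of a positive system, then $U(J)$ contains the root subgroup of every positive root in the span of $J$. This holds because the $E_\alpha$, $\alpha\in J$, generate the corresponding nilpotent Lie algebra.

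### The choice of root system

If $W$ is a Weyl group, take $W'=W$, and let $J_s$ consist of the simple root of $s$. The reader may keep this case in mind. For the other irreducible types we use the usual foldings (cf. [Cr]), which assign to each $s$ a set $J_s$ of orthogonal simple roots.

* For $I_2(m)$, take the odd nodes and the even nodes of $A_{m-1}$.
* For $H_4$, take $\{2,5\},\{4,6\},\{3,7\},\{1,8\}$ in $E_8$. Here $E_8$ is the path $1,3,4,5,6,7,8$ with $2$ attached to $4$. For $H_3$, omit the last pair.

For reducible types, take products. Let $\bar s\in W'$ be the product of the reflections in the roots of $J_s$. In all cases:

**(F)** For $s\ne t$, the product $\bar s\bar t\bar s\cdots$ with $m_{st}$ factors is the longest element of the parabolic subgroup of $W'$ defined by $J_s\cup J_t$, and the lengths of its factors add.

For Weyl groups this is immediate. In the folded cases every component of $J_s\cup J_t$ has type $A_{m-1}$, where $m=m_{st}$. There (F) is the familiar fact that $m$ alternating layers of odd and even adjacent transpositions form a reduced word for the reversal of $m$ letters [B, Ch. V, §6, Ex. 2].

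Thus $s\mapsto\bar s$ extends to a homomorphism $g\mapsto\bar g$ from $G$ to $W'$. Since $\bar s^2=1$, it is trivial on pure elements.

## 3. Pure elements have unique roots

### Moving brackets

Put $U_n(\Gamma)=U((-1)^n\Gamma)$. For $w\in W'$, consider the set of sequences
$$X_w=\prod_{n\in\mathbb Z}U_n(\Phi_w).$$

Given $v,w\in W'$, put $A=\Phi_v\setminus\Phi_w$ and $B=\Phi_v\cap\Phi_w$. These sets are convex, and
$$\Phi_v=A\sqcup B,\qquad \Phi_w=B\sqcup(-A).$$
By (U1), each $u\in X_v$ factors uniquely as $u_n=a_nb_n$, with $a_n\in U_n(A)$ and $b_n\in U_n(B)$. Define $T_{v,w}\colon X_v\to X_w$ by
$$(T_{v,w}u)_n=b_na_{n+1}.$$
In other words, $\cdots(a_0b_0)(a_1b_1)\cdots$ becomes $\cdots(b_0a_1)(b_1a_2)\cdots$. By (U1) again, $T_{v,w}$ is a bijection.

**Lemma 1.** *There is a right action of $G$ on $\bigsqcup_w X_w$ in which each element $\delta$ of the form $s$ or $s\vee t$, with $s,t\in S$, acts on $X_w$ by $T_{w,w\bar\delta}$.*

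*Proof.* Suppose that the Coxeter lengths satisfy $\ell(v^{-1}w)+\ell(w^{-1}w')=\ell(v^{-1}w')$. Then no root changes sign twice along $v,w,w'$. So there are convex sets $A,B,C$ with
$$\Phi_v=A\sqcup B\sqcup C,\qquad \Phi_w=B\sqcup C\sqcup(-A),\qquad \Phi_{w'}=C\sqcup(-A)\sqcup(-B).$$
Applying $T_{v,w}$ and then $T_{w,w'}$ changes the $n$-th term by
$$a_nb_nc_n\longmapsto b_nc_na_{n+1}\longmapsto c_na_{n+1}b_{n+1}.$$
The composite is $T_{v,w'}$.

Now let $s$ act on $X_w$ by $T_{w,w\bar s}$. By (F), both sides of the relation $sts\cdots=tst\cdots$ act by $T_{w,w\bar\delta}$, where $\delta=s\vee t$. ∎

### Faithfulness

**Lemma 2.** *If $x,y\in G$ satisfy $ux=uy$ for all $u\in X_1$, then $x=y$.*

*Proof.* For $g\in G$, let $F_g$ be the set of functions $X_1\to\mathbb C$ whose value at $u$ depends only on the tail $(u'_0,u'_1,\dots)$ of $u'=ug$. Since $u\mapsto u'$ is a bijection onto $X_{\bar g}$, we may regard $F_g$ as the set of all functions of this tail.

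Let $\delta$ be $s$ or $s\vee t$, and factor $u'_n=a_nb_n$ as in the definition of $u'\delta$. The tail $(b_0a_1,b_1a_2,\dots)$ of $u'\delta$ carries exactly the same information as $(b_0,u'_1,u'_2,\dots)$. Only $a_0$ is forgotten. Hence $F_{g\delta}$ consists of the functions in $F_g$ that are invariant under left multiplication of $u'_0$ by
$$K_\delta=U\big(\bar g(\Phi^+\setminus\bar\delta\Phi^+)\big).$$

If $\delta=s$, the set $\Phi^+\setminus\bar\delta\Phi^+$ is $J_s$. If $\delta=s\vee t$, then by (F) it is the set of positive roots in the span of $J_s\cup J_t$. So $K_s\neq1$, and $K_{s\vee t}=\langle K_s,K_t\rangle$ by (U2). Therefore
$$F_{gs}\subsetneq F_g,\qquad F_{gs}\cap F_{gt}=F_{gs\vee gt}. \tag{1}$$
In particular, $g\mapsto F_g$ is strictly decreasing.

We claim that $F_g\cap F_h=F_{g\vee h}$ for all $g,h$. Only the inclusion $\subset$ needs proof. Take a common lower bound $k$ of $g$ and $h$, and induct on the length of $k^{-1}(g\vee h)$. If $k$ equals $g$ or $h$, there is nothing to prove. Otherwise choose $s,t\in S$ with $ks\preccurlyeq g$ and $kt\preccurlyeq h$, and put $m=ks\vee kt\preccurlyeq g\vee h$.

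Let $f\in F_g\cap F_h$. Then $f\in F_m$ by (1). Induction for the pair $g,m$, with lower bound $ks$, gives $f\in F_{g\vee m}$. Induction for the pair $g\vee m,h$, with lower bound $kt$, gives $f\in F_{g\vee h}$. This proves the claim.

The hypothesis gives $F_x=F_y$, so both sets equal $F_{x\vee y}$. By strict monotonicity, $x=x\vee y=y$. ∎

### Lowest-order terms

Fix a total order on $\Phi$. By (U1), each $X_w$ has coordinates $\xi_{\alpha,n}$, where $n\in\mathbb Z$ and $\alpha\in(-1)^n\Phi_w$.

The parametrizations in (U1) all have the same differential at $0$. So reordering the factors changes the coordinates only by polynomial terms of degree at least $2$. It follows that
$$\xi_{\alpha,n}\circ T_{v,w}^{\pm1}=\xi_{\alpha,n\pm\varepsilon}+(\text{terms of degree}\ge2), \tag{2}$$
where $\varepsilon=1$ if $\alpha$ changes sign between $\Phi_v$ and $\Phi_w$, and $\varepsilon=0$ otherwise.

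Let $R=\mathbb C[\xi_{\alpha,n}]$ be the ring of polynomial functions on $X_1$, and let $\mathfrak m$ be the ideal generated by the variables. A *shift* is an automorphism of $R$ of the form $\xi_{\alpha,n}\mapsto\xi_{\alpha,n+k_\alpha}$, where the $k_\alpha$ are even integers independent of $n$. Shifts form a torsion-free abelian group. For a shift $\eta$, a polynomial $f$ and $r\geq 1$,
$$\eta^rf=f\quad\Longrightarrow\quad\eta f=f. \tag{3}$$
Indeed, $\eta^r$ then permutes the finitely many variables occurring in $f$, so they all have $k_\alpha=0$.

Pure elements preserve $X_1$, and they act on $R$ by the algebra automorphisms $(xf)(u)=f(ux)$. This action has two properties.

* By (2), each pure $x$ agrees on the variables, modulo $\mathfrak m^2$, with a unique shift $\tau_x$. Hence $x$ acts as $\tau_x$ on every $\mathfrak m^d/\mathfrak m^{d+1}$, and $x\mapsto\tau_x$ is a homomorphism.
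* The action commutes with the shift $\theta\colon\xi_{\alpha,n}\mapsto\xi_{\alpha,n+2}$, because moving brackets commutes with the reindexing $n\mapsto n+2$.

**Proposition 3.** *If $x,y$ are pure and $x^r=y^r$ for some $r\ge1$, then $x=y$.*

*Proof.* Since $\tau_x^r=\tau_y^r$, we have $\tau_x=\tau_y=:\tau$. Regard $x-y$ as a linear operator on $R$. We show by induction that $(x-y)R\subset\mathfrak m^d$ for every $d\geq2$. This holds for $d=2$, so assume it for some $d\ge 2$. The identity
$$(x-y)(f_1f_2)=(xf_1-yf_1)(xf_2)+(yf_1)(xf_2-yf_2)$$
gives $(x-y)\mathfrak m^2\subset\mathfrak m^{d+1}$. It remains to treat a variable $\xi=\xi_{\alpha,n}$. Let $f$ be the homogeneous part of degree $d$ of $(x-y)\xi$. We must show that $f=0$.

Let $\sigma$ be the power of $\theta$ that agrees with $\tau$ on the variables with first index $\alpha$. Then $y^j\xi\equiv\sigma^j\xi \pmod{\mathfrak m^2}$, and $\sigma$ commutes with $x$ and $y$. Modulo $\mathfrak m^{d+1}$,
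$$0=(x^r-y^r)\xi=\sum_{i+j=r-1}x^i(x-y)y^j\xi\equiv\sum_{i+j=r-1}\tau^i\sigma^jf .$$
The last sum is homogeneous of degree $d$, so it is zero. Putting $\eta=\tau\sigma^{-1}$, we get
$$(1+\eta+\dots+\eta^{r-1})f=0.$$
Applying $\eta-1$ gives $\eta^rf=f$, so $\eta f=f$ by (3). The displayed equation now reads $rf=0$, which completes the induction.

Since $\bigcap_d\mathfrak m^d=0$, the elements $x$ and $y$ act identically on $R$, and hence on $X_1$. Lemma 2 gives $x=y$. ∎

## 4. Proof of Theorem A

**Periodicity.** Put $H=Z(\gamma^e)$. If $z$ commutes with $\gamma^r$, then the pure elements $\gamma^e$ and $(\gamma^e)^z$ have the same $r$-th power. They are equal by Proposition 3. Thus
$$Z(\gamma^r)\subset H\qquad\text{for all } r\ge1. \tag{4}$$

Conjugation by $\gamma$ is an automorphism $\psi$ of $H$, whose order $p$ divides $e$. By (4), $Z(\gamma^r)$ is the fixed subgroup of $\psi^r$. It therefore equals $Z(\gamma^{\gcd(r,p)})$, and it equals $H$ exactly when $p\mid r$. So the sequence is periodic with least period $p$.

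**Computing the period.** The number $p$ is the least divisor $d$ of $e$ such that $\gamma^d$ commutes with a generating set of $H$. Choose $k$ so that $x=\gamma^e\Delta^{2k}$ is positive. Then $H=Z(x)$, and the next lemma completes the proof of Theorem A.

For any $x\in G$, put
$$C(x)=\{g: x^g\in G^+\}=\{g: g\preccurlyeq xg\}.$$
This set is closed under left multiplication by $Z(x)$. It is also closed under the meet $\wedge$, since $x(g\wedge h)=xg\wedge xh$.

**Lemma 4.** *A positive element $x$ has finitely many positive conjugates $y$. One can compute them, together with elements $c_y$ such that $x^{c_y}=y$, and a finite generating set of $Z(x)$.*

*Proof.* The positive conjugates all have the same length, so there are finitely many. Make them the vertices of a graph, with an edge $y\to y^a$ labelled $a$ whenever $1\preccurlyeq a\preccurlyeq\Delta$ and $y^a$ is positive.

Let $g\in C(x)$ be positive. The elements $g_i=g\wedge\Delta^i$ lie in $C(x)$, start at $g_0=1$, and eventually equal $g$. They satisfy
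$$g_i\preccurlyeq g_{i+1}\preccurlyeq g\Delta\wedge\Delta^{i+1}=g_i\Delta.$$
So $g$ is the product of the labels along a path from $x$ to $x^g$.

Any conjugator can be made positive by a power of $\Delta^2$. Hence exploring the graph from $x$ finds every vertex $y$ and a conjugator $c_y$, with $c_x=1$.

Each edge gives an element $c_y\,a\,c_{y^a}^{-1}$ of $Z(x)$. A positive element of $Z(x)$ labels a closed path at $x$, so it is a telescoping product of these elements. Finally, every $z\in Z(x)$ is a quotient $(z\Delta^{2j})(\Delta^{2j})^{-1}$ of positive elements of $Z(x)$. ∎

**Remark.** A reader willing to assume linearity can replace §3 by a few lines. In types $A,D,E$, the faithful representation of [CW] has entries in a Laurent polynomial ring in two variables. As Marin observed [M2], pure elements specialize to the identity when both variables are set to $1$. If $M,N$ are the matrices of two pure elements, the linear map $Y\mapsto\sum_{i+j=r-1}M^iYN^j$ specializes to multiplication by $r$. Its determinant is therefore nonzero. It sends $M-N$ to $M^r-N^r$, which gives Proposition 3. The embeddings of [Cr] send pure elements to pure elements and cover the other types.

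## 5. Proof of Theorem B

A *standard vertex* is a proper subgroup of $G$ generated by a nonempty subset of $S$ that is connected in the Coxeter graph. Let $\Sigma$ be the finite set of standard vertices. A *vertex*, or proper irreducible parabolic subgroup, is a conjugate of a standard vertex.

The center of a vertex $P$ has a unique generator $z_P$ that is conjugate to a positive element. Two vertices $P,Q$ are *adjacent* if $z_P$ and $z_Q$ commute. We use three published facts, all of which are also inputs to [CGP].

* **(P1)** $P^g=Q$ if and only if $(z_P)^g=z_Q$ [Cu, Lemma 8].
* **(P2)** $P$ is standard if and only if $z_P$ is positive (a special case of [Cu, Theorem 3]).
* **(P3)** If $z_P$ commutes with $z_Q^m$ for some $m\neq0$, then it commutes with $z_Q$ [CGGW, Lemma 4.6].

Following [CGP], $CRS(\gamma)$ is the set of vertices that have finite $\langle\gamma\rangle$-orbit and are adjacent to every vertex with finite $\langle\gamma\rangle$-orbit. The orbit of such a vertex automatically consists of pairwise adjacent vertices.

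**Lemma 5.** *Let $x_1,\dots,x_k$ be pairwise commuting elements, each conjugate to a positive element. Then a single conjugation makes them all positive.*

*Proof.* We induct on $k$. After conjugating, we may assume that $x_k$ is positive. The set $D=\bigcap_{i<k}C(x_i)$ is nonempty by induction, with $D=G$ if $k=1$. It is closed under $\wedge$ and under left multiplication by $x_k$ and $\Delta^2$. Choose a positive $g\in D$. The elements
$$g_n=g\wedge x_kg\wedge\dots\wedge x_k^ng$$
form a decreasing sequence of positive elements of $D$. So for some $n$ we have $g_n=g_{n+1}=g\wedge x_kg_n\preccurlyeq x_kg_n$. Thus $g_n\in D\cap C(x_k)$. ∎

**The characterization.** Keep $H=Z(\gamma^e)=Z(x)$, with $x$ positive, as in §4. By (P1) and (4), a vertex $Q$ has finite $\langle\gamma\rangle$-orbit if and only if $z_Q\in H$. Hence
$$CRS(\gamma)=\{P:\ z_P\in H\text{, and } z_P\text{ commutes with every }z_Q\in H\}.$$
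This set is $H$-invariant. By Lemma 5 and (P2), each of its finite subsets can be conjugated into $\Sigma$. So it has at most $|\Sigma|$ elements, and each of them has finite $H$-orbit.

Conversely, suppose that $P$ has finite $H$-orbit. Its $\langle\gamma\rangle$-orbit is finite because $\gamma\in H$. If $z_Q\in H$, then some positive power of $z_Q$ fixes $P$, so $P$ and $Q$ are adjacent by (P1) and (P3). Thus $P\in CRS(\gamma)$.

**The algorithm.** Represent each vertex $P$ by $z_P$, so that equality of vertices is decidable.

1. Compute the positive conjugates $y$ of $x$, the conjugators $c_y$, and generators of $H$, by Lemma 4.
2. For each $y$, start with the finite set $\Sigma^{c_y^{-1}}$. Repeatedly delete any vertex that some generator of $H$ sends outside the current set. Call the result $M_y$.
3. Return an $M_y$ of largest cardinality.

Each generator maps the finite set $M_y$ into itself, and hence permutes it. So $M_y$ is the largest $H$-invariant subset of $\Sigma^{c_y^{-1}}$. By the characterization, $M_y\subset CRS(\gamma)$ for every $y$.

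It remains to see that equality holds for some $y$. Apply Lemma 5 to $x$ and the elements $z_P$ with $P\in CRS(\gamma)$. This gives $g$ such that $y=x^g$ is positive and $CRS(\gamma)^g\subset\Sigma$. Since $gc_y^{-1}\in H$,
$$CRS(\gamma)=CRS(\gamma)^{gc_y^{-1}}\subset\Sigma^{c_y^{-1}}.$$
For this $y$ we have $M_y=CRS(\gamma)$. So the algorithm returns $CRS(\gamma)$, presented as in [CGP] as an explicit conjugate of a set of standard vertices. ∎
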